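\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bad}{\mathcal{B}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Sets with controlled normal in Carnot groups]{Sharp partial regularity for sets with controlled normal in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

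\begin{document}

\begin{abstract}
In every Carnot group, a set with constant or smooth horizontal normal blows up to a vertical half-space at all boundary points outside a set of Hausdorff dimension at most $Q-4$. The boundary of an arbitrary set of finite perimeter is approximated by intrinsic Lipschitz graphs, with an error controlled by the $L^q$ oscillation of the normal, for every $q<3$. Both results are optimal in the Engel group.
\end{abstract}

\maketitle

\section{Introduction}

A basic principle of geometric measure theory is that the normal of a set of finite perimeter controls the shape of its boundary. In a Carnot group $\G$ only the horizontal normal $\nu_E$ is available. The model sets are the vertical half-spaces, and Lipschitz hypersurfaces are replaced by intrinsic Lipschitz graphs. How much of the principle survives is a central question in the theory of rectifiability in these groups.

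In step $2$ the principle holds at every point. Franchi, Serapioni and Serra Cassano \cite{FSS1,FSS2} proved that a set with constant normal is a vertical half-space, and deduced De Giorgi's rectifiability theorem. In Heisenberg groups, Monti and Vittone \cite{MV} showed that a boundary with normal in a fixed cone is an intrinsic Lipschitz graph, and that a boundary with continuous normal is an intrinsic regular hypersurface. Di Donato \cite{D} extended the first statement to step $2$ and used it to characterize intrinsic Lipschitz functions through their distributional gradient.

From step $3$ on there are exceptional points. The Engel group contains a cone with constant normal which is not a vertical half-space \cite{FSS2}. Like all sets with constant normal, it minimizes the perimeter \cite{BSV}. Bellettini and Le Donne \cite{BL} found a set with constant normal that has several blow-ups at one point. They asked how large the set of such points can be, and proved that it has zero perimeter in step at most $4$. After the partial results of \cite{AKL,DLMV}, Verzellesi \cite{V} has recently proved that, in every Carnot group, a set of finite perimeter blows up to a vertical half-space at perimeter-almost every point.

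In this paper we determine how large the exceptional set can be. Let $Q$ be the homogeneous dimension of $\G$, so that boundaries have dimension $Q-1$. We prove that if $\nu_E$ is constant, or more generally smooth, then $E$ has a unique and flat blow-up at each boundary point outside a set $\Sigma$ with
\[
\dim_H\Sigma\le Q-4
\]
(see Theorem \ref{main1}). The codimension does not depend on the rank or on the step. The bound is attained in every group which has the Engel group as a quotient (see Proposition \ref{sharp1}). We do not claim that $\mathcal H^{Q-4}(\Sigma)$ is locally finite, and the theorem does not cover perimeter minimizers with non-smooth normal.

The same codimension three governs arbitrary sets of finite perimeter. Given a direction $e$, an exponent $q<3$ and a scale $\rho$, we show that one can discard from the boundary in the unit ball a set of perimeter at most
\[
C\int_{B_2}|\nu_E-e|^q\,d|\partial E|_\G+C\rho^q
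\]
so that, below the scale $\rho$, what remains is an intrinsic Lipschitz graph with a prescribed constant (see Theorem \ref{main2}). This is a substitute in all steps for the cone theorems of \cite{MV,D}. The statement is false for $q=3$, even if $\rho^q$ is replaced by any function vanishing with $\rho$ (see Proposition \ref{sharp2}). Approximation theorems with $q=2$ were known for perimeter minimizers and almost minimizers in Heisenberg groups \cite{M,MS} and in a class of groups of step $2$ \cite{PSV}.

Both results come from a decay estimate on anisotropic boxes, Theorem \ref{decay}. The overall scheme is close to that of \cite{V}. That paper already uses the passage to a free group, tangential dilations, configurations in which $E$ lies below its complement, almost invariance in additional directions, and summation over dyadic scales with a varying direction. What we add are the two sharp theorems above and the counterexample at the critical exponent. Anisotropic boxes were used earlier by Naor and Young \cite{NY}. The nonnegative polynomials which give the exponent $3$ come from \cite{AKL}, and our iteration follows the pattern of Caffarelli and Peral \cite{CP}. No result of \cite{V} is used.

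The paper is arranged as follows.\\
\textbf{Section 2} fixes the notation and proves a density estimate.\\
\textbf{Section 3} contains the decay estimate.\\
\textbf{Section 4} treats sets with smooth normal.\\
\textbf{Section 5} proves the intrinsic Lipschitz approximation.\\
\textbf{Section 6} shows that both theorems are optimal.

\section{Notations and preliminary results}

\subsection{Carnot groups}
Let $\G$ be a Carnot group with Lie algebra $V_1\oplus\dots\oplus V_s$, rank $m=\dim V_1\ge2$, dilations $\delta_r$ and homogeneous dimension $Q$. We use exponential coordinates, and $p^1\in V_1$ is the first-layer component of $p$. A scalar product on $V_1$ defines the Carnot--Carath\'eodory distance $d$, to which all balls and Hausdorff dimensions refer. We put $\|p\|=d(0,p)$ and $B_r=B(0,r)$. The $r$-neighbourhood of a set $D$ is $D^r=D\cdot B_r$. The Haar measure $|\cdot|$ is left and right invariant.

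We write $Dv$ for the distributional horizontal gradient of $v$, and $\nabla v$ when $v$ is smooth. Integration along a horizontal curve gives
\begin{equation}\label{transl}
\int_D|v(xg)-v(x)|\,dx\le\|g\|\,|Dv|(D^{2\|g\|}).
\end{equation}
If $v$ is smooth, $0\le v\le1$, and $e\in V_1$ is a unit vector, then integration by parts against a cutoff function gives
\begin{equation}\label{flux}
\int_{B(p,r)}|ev|\le Cr^{Q-1}+2\int_{B(p,2r)}(ev)_-.
\end{equation}

Fix a smooth probability density $k$ supported in $B_1$, let $k_\sigma=\sigma^{-Q}k\circ\delta_{1/\sigma}$, and put
\[
v_\sigma(x)=\int k_\sigma(xz^{-1})v(z)\,dz .
\]
This mollification commutes with left invariant vector fields. On a bounded set, left translation by an element of $B_\sigma$, $\sigma\le1$, moves points by at most $C\sigma^{1/s}$. Comparing $v$ and its translate with averages over balls of this radius, we get from \eqref{transl}, for bounded $D$,
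\begin{equation}\label{moll}
\int_D|v-v_\sigma|\le C\sigma^{1/s}\,|Dv|(D^{C\sigma^{1/s}}).
\end{equation}

\subsection{Caccioppoli sets}
A set $E$ has locally finite perimeter in an open set $\Omega$ if $D\chi_E$ is a Radon measure there. We then write $D\chi_E=\nu_E\,\mu$, where $\mu=|\partial E|_\G$ is the perimeter measure and $\nu_E\in V_1$ is the unit inner normal. The blow-ups of $E$ and the vertical half-spaces are
\[
E_{p,r}=\delta_{1/r}(p^{-1}E),\qquad H_e=\{p:\langle p^1,e\rangle>0\}.
\]
We use the local $L^1$ compactness of bounded sets of $BV$ functions and the relative isoperimetric inequality on balls \cite{GN}. We also use the following result of Ambrosio \cite{A}. Put
\[
\Theta(p,r)=r^{-Q}\min\{|B(p,r)\cap E|,\ |B(p,r)\setminus E|\}.
\]
There is $\gamma_0=\gamma_0(\G)>0$ such that $\limsup_{r\to0}\Theta(p,r)>\gamma_0$ for $\mu$-a.e.\ $p$.

\subsection{Intrinsic Lipschitz graphs}
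Let $e\in V_1$ be a unit vector and $0<L<1$. We say that $K\subset\G$ is \emph{$(e,L)$-Lipschitz below the scale $\rho$} if
\begin{equation}\label{cone}
|\langle(p^{-1}p')^1,e\rangle|\le L\,d(p,p')\qquad\text{for all }p,p'\in K\text{ with }d(p,p')\le\rho.
\end{equation}
Write $p^{-1}p'=z\exp(\tau e)$ with $z\in\partial H_e$. Then \eqref{cone} gives $|\tau|\le\frac L{1-L}\|z\|$. Thus every subset of $K$ of diameter at most $\rho$ is the graph of an intrinsic $\frac L{1-L}$-Lipschitz function from a subset of $\partial H_e$ to $\exp(\R e)$.

\subsection{Free groups and density estimates}
Let $\F$ be the free Carnot group of step $S\ge s$ with orthonormal generators $X,Y_2,\dots,Y_m$. The \emph{height} $t(y)=\langle y^1,X\rangle$ is a homomorphism, with kernel $\W$. For $h,w>0$ let $\delta_{h,w}$ be the automorphism with $X\mapsto hX$ and $Y_j\mapsto wY_j$. Then $\|\delta_{h,w}y\|\le\max\{h,w\}\|y\|$, and $\delta_{h,w}z\to0$ as $w\to0$ if $z\in\W$.

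A \emph{frame} is an orthonormal basis $(e_1,\dots,e_m)$ of $V_1$. It defines a homomorphism $\pi:\F\to\G$ with $X\mapsto e_1$ and $Y_j\mapsto e_j$. This map is linear and sends each ball onto a ball of the same radius.

\begin{rem}\label{push}
Suppose that maps $\Phi_i:\F\to\G$ converge locally in $C^1$ to a linear surjection $\pi$, and let $U\subset\F$ be bounded and open. Then $(\Phi_i)_*(dy|_U)\to\pi_*(dy|_U)$ in total variation. For large $i$ the densities of these measures are uniformly bounded, and uniformly positive on any fixed compact subset of $\pi(U)$. To see this, add to $\Phi_i$ the coordinates of $\ker\pi$ and change variables.
\end{rem}

The semigroup generated by the exponentials of a horizontal half-space has nonempty interior (Krener's theorem, see \cite[Section 2]{BL}). By Baire's theorem and a dilation, we can fix an open ball $O\subset\F$ whose elements are all of the form
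\begin{equation}\label{krener}
\exp Z_1\cdots\exp Z_n,\qquad Z_i\text{ horizontal},\quad\langle Z_i,X\rangle\ge0,\quad\sum|Z_i|<\tfrac18 .
\end{equation}
In particular $0<t<1/8$ on $O$.

\begin{lem}\label{density}
There are $\eps_0,\gamma>0$, depending only on $\G$, such that the following holds at $\mu$-a.e.\ $p\in\Omega$, for every set $E$ of locally finite perimeter in $\Omega$. If $B(p,4r_0)\subset\Omega$ and, for some unit vector $e$,
\[
\int_{B(p,r)}|\nu_E-e|^3d\mu\le\eps_0r^{Q-1}\qquad\text{for all }r\le4r_0,
\]
then $\Theta(p,r)\ge\gamma$ and $\gamma\le r^{1-Q}\mu(B(p,r))\le1/\gamma$ for all $r\le r_0$.
\end{lem}

\begin{proof}
Unit vectors satisfy $1\le2\langle\nu,e\rangle+3|\nu-e|^3$. Integrating against a cutoff function we obtain, on every ball,
\begin{equation}\label{upper}
\mu(B(p,r))\le Cr^{Q-1}+3\int_{B(p,2r)}|\nu_E-e|^3d\mu .
\end{equation}
This is the upper bound.

Suppose that a set has constant normal $e$ in $B_2$, and that both the set and its complement have positive measure in $B_1$. Take a frame with $e_1=e$. By \eqref{krener} and Fubini's theorem there are $x,x'\in B_1$ such that, up to null sets, the set contains $x\pi(O)$ and its complement contains $x'\pi(O)^{-1}$. Hence $\Theta(0,2)\ge2\gamma_1$ for some $\gamma_1=\gamma_1(\G)\in(0,\gamma_0)$.

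By \eqref{upper}, scaling and compactness, it follows that for small $\eps_0$ the inequality $\Theta(p,r)\ge\gamma_1$ implies $\Theta(p,2r)\ge\gamma_1$ whenever $r\le r_0$. For $\mu$-a.e.\ $p$ the first inequality holds for arbitrarily small $r$. Thus $\Theta(p,r)\ge2^{-Q}\gamma_1$ for all $r\le r_0$. The relative isoperimetric inequality gives the lower bound on $\mu$.
\end{proof}

\section{A decay estimate on anisotropic boxes}

Consider the two open boxes
\[
K_\pm=\{z\exp(\tau X):\ z\in\W\cap B_1,\ |\tau\mp2|<1\}\subset\F .
\]
The sets $\delta_{h,w}K_\pm$ increase with $w$ and exhaust the slabs $\{h<\pm t<3h\}$. For a measurable function $f:\F\to\{0,1\}$ we put
\[
J(f)=\min\Bigl\{\frac1{|K_-|}\int_{K_-}f,\ \frac1{|K_+|}\int_{K_+}(1-f)\Bigr\}.
\]
Thus $J(f)>0$ means that part of $\{f=1\}$ lies below part of $\{f=0\}$, and $J(f)=0$ if $f$ is a nondecreasing function of the height.

For $0\le k<S$ let $\mathcal Y_k=\{(\ad X)^iY_j:0\le i\le k,\ 2\le j\le m\}$. Let $\mathcal C_k$ be the class of measurable $f:\F\to\{0,1\}$ such that, in the sense of distributions,
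\[
Xf\ge0,\qquad Zf=0\quad\text{for all }Z\in\mathcal Y_k .
\]
These classes are invariant under left translations and under all $\delta_{h,w}$. The class $\mathcal C_0$ consists of the sets with constant normal $X$. Since $\mathcal Y_{S-1}$ generates the Lie algebra of $\W$, the elements of $\mathcal C_{S-1}$ are nondecreasing functions of the height.

Given a frame of $\G$ and a function $u$ on $\G$, we define
\[
u_{x,h,w}(y)=u\bigl(x\,\pi(\delta_{h,w}y)\bigr),\qquad x\in\G,\ y\in\F .
\]
When $\G=\F$ we take $\pi$ to be the identity.

\begin{lem}\label{back}
There are $c_0>0$ and an integer $M\ge1$ such that every $f\in\mathcal C_0$ has the following properties.
\begin{enumerate}
\item If $J(f)>0$, then $J(f_{x,1/4,M})\ge2c_0$ for all $x\in B_{1/16}$.
\item Let $0\in\spt f$ and $y\in\spt(1-f)$, with $\|y\|\le A$ and $10\le t(y)\le20$. Then $J(f_{x,1,a})\ge2c_0$ for all $x\in B(x_0,1/4)$, where $x_0=\exp(t(y)X/2)$ and the integer $a\ge20$ depends only on $A$ and $\F$.
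\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $Xf\ge0$, we have $f=1$ on a subset of positive measure of
\[
\{z\exp(\tau X):z\in\W\cap B_1,\ -9/16<\tau<-1/2\}.
\]
By \eqref{krener}, $f=1$ a.e.\ on $yO$ for some point $y$ of this set. For $x\in B_{1/16}$, the set $x^{-1}yO$ lies in a fixed compact subset of $\{-3/4<t<-1/4\}$. Hence it lies in $\delta_{1/4,M}K_-$ if $M$ is large. The same argument applies to $1-f$, $O^{-1}$ and $K_+$. We take $2c_0=|O|/|\delta_{1/4,M}K_\pm|$.

(2) For a large integer $w\ge20$ depending on $A$, we have $x_0^{-1}\in\delta_{4,w}K_-$ and $x_0^{-1}y\in\delta_{4,w}K_+$. So $J(f_{x_0,4,w})>0$. Apply (1) to this function and put $a=Mw$.
\end{proof}

\begin{defi}
A measurable $f:\F\to\{0,1\}$ is \emph{$(k,\eps)$-good} if there is a smooth $\tilde f:B_{1/\eps}\to[0,1]$ with
\[
\int_{B_{1/\eps}}\Bigl(|f-\tilde f|+\sum_{Z\in\mathcal Y_k}(|Z\tilde f|-\eps X\tilde f)_+\Bigr)<\eps^2 .
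\]
Given a frame and a measurable $u:\G\to\{0,1\}$, we define the closed sets
\begin{align*}
N(h,w)=N_u(h,w)&=\{x\in\G:J(u_{x,h,w})\ge c_0\},\\
\Bad_{k,\eps}(h,w)&=\{x\in\G:u_{x,h,w}\text{ is not }(k,\eps)\text{-good}\}.
\end{align*}
\end{defi}

If $v:\G\to[0,1]$ is smooth, we can test the definition with $\tilde f=v_{x,h,w}$. Chebyshev's inequality and right invariance then give, for $\ell\ge\max\{h,w\}$,
\begin{equation}\label{cheb}
|\Bad_{k,\eps}(h,w)\cap D|\le C_\eps\int_{D^{\ell/\eps}}\Bigl(|u-v|+\sum_{Z\in\mathcal Y_k}\bigl(|(\pi\delta_{h,w}Z)v|-\eps h\,e_1v\bigr)_+\Bigr).
\end{equation}

The main result of this section is the following.

\begin{theorem}\label{decay}
Let $0\le k<S$ and $0<q<3$. There is $C_1=C_1(\F,q)$ such that for every $\Lambda\ge M$ there are $\eps\in(0,1)$ and $C_2$ with the following property. Take any frame of $\G$, any measurable $u:\G\to\{0,1\}$, any Borel set $D\subset\G$ and any $h,w>0$. Put $\ell=\max\{h,\Lambda w\}$ and $\Bad=\Bad_{k,\eps}(h,\Lambda w/M)$. Then
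\begin{align}
|N(h,w)\cap D|&\le C_1\Lambda^{-q}\,|N(h/4,\Lambda w)\cap D^{3\ell}|+|\Bad\cap D^\ell|,\label{A}\\
|N(h,w)\cap D|&\le C_2\int_{D^{\ell/\eps}}|u(x\exp(he_1))-u(x)|\,dx+|\Bad\cap D|.\label{B}
\end{align}
\end{theorem}

We prove it together with the following statement about exact solutions:
\begin{itemize}
\item[$(P_k)$] for every $q\in(0,3)$ there is $C$ such that $|N_f(1,w)\cap B_1|\le Cw^q$ for all $f\in\mathcal C_k$ and $0<w\le1$.
\end{itemize}
Two lemmas are needed.

\begin{lem}\label{compact}
If $(P_k)$ holds, then Theorem \ref{decay} holds for this value of $k$.
\end{lem}

\begin{proof}
Let $C$ be given by $(P_k)$, and put $C'=2C/|B_{1/16}|$ and $\tau=M/\Lambda\le1$.

\step1 We claim that, for some $\eps\in(0,1)$, every $(k,\eps)$-good $f$ satisfies
\begin{gather}
|N_f(1,\tau)\cap B_1|\le C'\tau^q\,|N_f(1/4,M)\cap B_2|,\label{locA}\\
0\in N_f(1,\tau)\quad\Longrightarrow\quad\int_{B_{1/\eps}}|f(y\exp X)-f(y)|\,dy>\eps.\label{locB}
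\end{gather}
Otherwise there are $\eps_i\to0$ and $(k,\eps_i)$-good functions $f_i$ which all violate the same statement. Their smooth companions satisfy $\int_{B_{1/\eps_i}}(X\tilde f_i)_-\le\eps_i$. By \eqref{flux}, $X\tilde f_i$ is bounded in $L^1_{loc}$, and therefore $Z\tilde f_i\to0$ in $L^1_{loc}$ for $Z\in\mathcal Y_k$. By $BV$ compactness, a subsequence of $f_i$ converges in $L^1_{loc}$ to some $f\in\mathcal C_k$. For fixed $h,w$, the functions $J((f_i)_{x,h,w})$ converge locally uniformly in $x$.

Suppose that \eqref{locA} fails. Then $N_{f_i}(1,\tau)$ meets $B_1$, so $J(f_{x,1,\tau})>0$ for some $x\in\overline{B_1}$. Since $\tau\le1$, also $J(f_{x,1,1})>0$. By Lemma \ref{back}, $N_{f_i}(1/4,M)\supset B(x,1/16)$ for large $i$, so the right-hand side of \eqref{locA} is at least $2C\tau^q$. On the other hand, Fatou's lemma gives
\[
\limsup_i|N_{f_i}(1,\tau)\cap B_1|\le|N_f(1,\tau)\cap B_1|\le C\tau^q,
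\]
a contradiction.

Suppose that \eqref{locB} fails. Then $f(y\exp X)=f(y)$ a.e. Since $Xf\ge0$, we get $Xf=0$, and so $f$ is constant. This contradicts $J(f_{0,1,\tau})\ge c_0$.

\step2 Let $w'=\Lambda w/M$ and $f=u_{x,h,w'}$. For all $b,b'>0$,
\[
y\in N_f(b,b')\iff x\,\pi(\delta_{h,w'}y)\in N_u(bh,b'w').
\]
The left-hand side of \eqref{locA} is always at most $|B_1|$, and \eqref{locA} holds if $x\notin\Bad$. Integrating over $x\in D^\ell$ and using right invariance, we find
\[
|B_1|\,|N(h,w)\cap D|\le C'\tau^q|B_2|\,|N(h/4,\Lambda w)\cap D^{3\ell}|+|B_1|\,|\Bad\cap D^\ell|,
\]
where $B_1,B_2$ are balls of $\F$. This is \eqref{A}. Integrating \eqref{locB} over $x\in(N(h,w)\cap D)\setminus\Bad$ gives \eqref{B}.
\end{proof}

The exponent $3$ comes from the next lemma.

\begin{lem}\label{poly}
Let $Z$ be a left invariant vector field on $\F$, and let $v:\F\to[0,1]$ be smooth, with $Xv\ge0$ and $Zv=0$. Then
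\[
\int_{B_r}\bigl(\theta\,|[X,Z]v|-Xv\bigr)_+\le C(r,Z)\,\theta^3\qquad\text{for all }r,\theta>0 .
\]
\end{lem}

\begin{proof}
We first show that a polynomial $P\ge0$ on $\R$ of degree at most $S$ satisfies
\begin{equation}\label{polyineq}
\int_{-1}^1(\theta|P'|-P)_+\le C_S\,\theta^3\int_{-1}^1P .
\end{equation}
Normalize $\int_{-1}^1P=1$, so that $|P'|+|P''|\le C_S$ on $[-2,2]$. The case $\theta\ge1$ is then clear. If $\theta<1$, Taylor's formula and $P(\tau\pm\theta)\ge0$ give $\theta|P'(\tau)|-P(\tau)\le C_S\theta^2$ for $|\tau|\le1$. Moreover $P'/P=\sum(\tau-\zeta_i)^{-1}$, where the $\zeta_i$ are the complex roots of $P$. So the integrand vanishes unless $\tau$ is within $S\theta$ of a root. These values of $\tau$ form a set of length at most $2S^2\theta$, and \eqref{polyineq} follows.

Since $v$ is invariant under right multiplication by $\exp(\tau Z)$,
\[
P_x(\tau):=(Xv)(x\exp\tau Z)=\sum_{i<S}\frac{\tau^i}{i!}\bigl((\ad Z)^iX\bigr)v(x).
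\]
This is a nonnegative polynomial, and $P_x'(\tau)=([Z,X]v)(x\exp\tau Z)$. Apply \eqref{polyineq} to $P_x$ and integrate over $x\in B_r\exp([-1,1]Z)$. We conclude by right invariance and \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By Lemma \ref{compact} it suffices to prove $(P_k)$ for all $k$. We argue by descending induction. For $f\in\mathcal C_{S-1}$ the sets $N_f$ are empty.

Assume $(P_k)$ with $k\ge1$, and let $f\in\mathcal C_{k-1}$ and $0<q<q_1<3$. We use \eqref{A} on $\G=\F$ with the index $k$ and the exponent $q_1$, and we choose $\Lambda\ge\max\{M,2\}$ so that $C_1\Lambda^{-q_1}\le\Lambda^{-q}$.

The mollifications $v=f_\sigma$ satisfy $Xv\ge0$ and $Zv=0$ for $Z\in\mathcal Y_{k-1}$. For $h,w\le1$, the only nonzero terms of the sum in \eqref{cheb} are therefore
\[
\bigl(h^kw|[X,Z]v|-\eps hXv\bigr)_+\le\Bigl(\frac w\eps|[X,Z]v|-Xv\Bigr)_+,\qquad Z=(\ad X)^{k-1}Y_j .
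\]
Applying Lemma \ref{poly} and letting $\sigma\to0$, we get
\[
|\Bad_{k,\eps}(h,w)\cap B_{11}|\le Cw^3\qquad\text{for }h,w\le1 .
\]
Given $w\le1$, choose $n$ with $\Lambda^nw\le1<\Lambda^{n+1}w$. Apply \eqref{A} at the scales $(4^{-i},\Lambda^iw)$, $0\le i<n$, starting from $D=B_1$. All the domains lie in $B_{11}$, and so
\[
|N_f(1,w)\cap B_1|\le\Lambda^{-qn}|B_{11}|+C\sum_{i<n}\Lambda^{-qi}(\Lambda^iw)^3\le Cw^q .
\]
This is $(P_{k-1})$.
\end{proof}

From now on we use only the case $k=0$, and we write $\Bad(h,w)$ for $\Bad_{0,\eps}(h,w)$.

\section{Caccioppoli sets with smooth normal}

\begin{theorem}\label{main1}
Let $\G$ be a Carnot group and let $E$ have locally finite perimeter in an open set $\Omega\subset\G$. Assume that $\nu_E$ agrees $\mu$-a.e.\ with a smooth unit vector field $\xi:\Omega\to V_1$. Then there is a set $\Sigma$ with $\dim_H\Sigma\le Q-4$, empty if $Q<4$, such that for every $p\in(\Omega\cap\spt\mu)\setminus\Sigma$
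\begin{equation}\label{blow}
\chi_{E_{p,r}}\to\chi_{H_{\xi(p)}}\quad\text{in }L^1_{loc}(\G)\text{ as }r\to0 .
\end{equation}
\end{theorem}

The vector fields orthogonal to $\xi$ are not left invariant. To apply Theorem \ref{decay} we lift them to a free group of very large step, in the manner of Rothschild and Stein \cite{RS}.

\begin{proof}
The statement is local. Let $(X_1,\dots,X_m)$ be a frame, and let $\Omega'\Subset\Omega$ be an open set with $\xi_1>0$ on its closure. Near $\overline{\Omega'}$ put
\[
\hat X=X_1,\qquad\hat Y_j=X_j-b_jX_1,\qquad b_j=\xi_j/\xi_1 .
\]
Then $X_1\chi_E\ge0$ and $X_j\chi_E=b_jX_1\chi_E$ as measures.

Fix $q\in(0,3)$ and $\beta\in(0,1)$. Choose the step $S$ of $\F$ so that $\beta S\ge5s^2+5$, and let $Q'$ be the homogeneous dimension of $\F$. Let $\pi_x:\F\to\G$ be the homomorphism with $X\mapsto X_1$ and $Y_j\mapsto X_j-b_j(x)X_1$. For an integer $a\ge1$ put
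\[
\Sigma(h,a)=\Bigl\{x\in\Omega':J\bigl(y\mapsto\chi_E(x\,\pi_x(\delta_{h,ah}y))\bigr)>\tfrac32c_0\Bigr\}.
\]
In Steps 1 and 2 we prove that, for small $h$,
\begin{equation}\label{vol}
|\Sigma(h,a)|\le Ch^{(1-\beta)(1+q)} .
\end{equation}
Let $R=h^\beta$ and $p\in\Omega'$. The constants below do not depend on $h$ or $p$.

\step1 \emph{The lifting.} Identify the Lie algebra of $\F$ with the Lie polynomials of degree at most $S$. For such a polynomial $A$, let $\hat A$ be the vector field obtained by substituting $\hat X,\hat Y_j$ for $X,Y_j$. For small $A$, let $\Psi(\exp A)$ be the image of $p$ under the time-one flow of $\hat A$. If $Z$ is homogeneous of degree $k$, then, in the Euclidean norm,
\begin{equation}\label{lift}
|d\Psi_y(Z)-\hat Z(\Psi(y))|\le C\|y\|^{S+1-k}.
\end{equation}
Indeed, at $y=\exp A$ the field $Z$ corresponds to the variation $A'=\frac{\ad A}{1-e^{-\ad A}}Z$, truncated at degree $S$. By Taylor's formula, the corresponding variation of the flow is
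\[
\sum_{i\le S}\frac{(-\ad\hat A)^i}{(i+1)!}\hat A'\,(\Psi(y))+O(\|y\|^{S+1}).
\]
The two power series are inverse to each other. Apart from $\hat Z$, only brackets of degree greater than $S$ remain, and their coefficients are $O(\|y\|^{S+1-k})$.

For $\|y\|\le CR$ and $r\in\{h,R\}$ consider
\[
\Phi_{y,r}(g)=\delta_{1/r}\bigl(\Psi(y)^{-1}\Psi(y\,\delta_rg)\bigr).
\]
In the rescaled coordinates centred at $\Psi(y)$, the fields $r\hat X$ and $r\hat Y_j$ differ from $\pi_pX$ and $\pi_pY_j$ by $o(1)$ in $C^\infty_{loc}$ as $h\to0$. The same then holds for their brackets. After rescaling, the error in \eqref{lift} is $O(h^{-s}R^{S+1})=o(1)$. So $d\Phi_{y,r}(Z)-(\pi_pZ)\circ\Phi_{y,r}\to0$ for every $Z$, and $\Phi_{y,r}(0)=0$. Integrating along one-parameter subgroups we get
\begin{equation}\label{C1}
\Phi_{y,r}-\pi_p\to0\quad\text{locally in }C^1,\text{ uniformly in }p\text{ and }y .
\end{equation}

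Put $u=\chi_E\circ\Psi$ near the origin of $\F$, and $u=0$ elsewhere. We apply Remark \ref{push} to \eqref{C1} twice. The case $r=h$ shows that $\Psi(y)\in\Sigma(h,a)$ implies $y\in N_u(h,ah)$, if $h$ is small. The case $r=R$, $y=0$ then gives, for a suitable $C_0$,
\begin{equation}\label{down}
R^{-Q}|\Sigma(h,a)\cap B(p,R)|\le CR^{-Q'}|N_u(h,ah)\cap B_{C_0R}| .
\end{equation}
It also shows that, for each fixed $C'$, the measure $\Psi_*(dy|_{B_{C'R}})$ has density at most $CR^{Q'-Q}$.

\step2 \emph{The iteration.} Apply Theorem \ref{decay} on $\F$ with an exponent $q_1\in(q,3)$, and fix $\Lambda\ge\max\{M,4\}$ with $C_1\Lambda^{-q_1}\le\Lambda^{-q}$. Let $h_i=4^{-i}h$ and $w_i=\Lambda^iah$, and let $n$ be the largest integer with $w_{n+1}\le R$. Then $h_n\ge h^2$ and $\Lambda^{-n}\le Ch/R$. If we start from $D=B_{C_0R}$, all the domains which occur at these scales lie in a ball $B_{C'R/4}$.

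Let $\sigma=h^{5s}$ and $v=(\chi_E)_\sigma$. Then $\hat Xv\ge0$ and
\[
|\hat Y_jv(x)|=\Bigl|\int k_\sigma(xz^{-1})(b_j(z)-b_j(x))\,d(X_1\chi_E)(z)\Bigr|\le Ch^5\hat Xv(x).
\]
The Euclidean gradient of $v$ is at most $C\sigma^{-s}$, and $R^S\sigma^{-s}\le h^5$. By \eqref{lift}, for small $h$ the function $\tilde v=v\circ\Psi$ satisfies on $B_{C'R}$
\[
(X\tilde v)_-\le Ch^5,\qquad(w|Y_j\tilde v|-\eps h_iX\tilde v)_+\le Ch^5\qquad(w\le1,\ i\le n).
\]
Since $\xi_1\mu=X_1\chi_E$, testing with a cutoff function gives
\begin{equation}\label{ahlfors}
\mu(B(x,r))\le Cr^{Q-1}
\end{equation}
for $x$ near $\overline{\Omega'}$ and small $r$. By \eqref{moll} and the last sentence of Step 1, it follows that $\int_{B_{C'R}}|u-\tilde v|\le Ch^4R^{Q'}$.

By \eqref{cheb}, each of the sets $\Bad(h_i,w_{i+1}/M)$, $i\le n$, has measure at most $Ch^4R^{Q'}$ in the relevant domain. By \eqref{flux} applied to $\tilde v$,
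\[
\int_{B_{C'R/4}}|u(y\exp(h_nX))-u(y)|\,dy\le Ch^4R^{Q'}+ChR^{Q'-1}.
\]
Using \eqref{A} for $i<n$ and \eqref{B} for $i=n$, we obtain
\[
R^{-Q'}|N_u(h,ah)\cap B_{C_0R}|\le C\Lambda^{-qn}\frac hR+Ch^4\le C\Bigl(\frac hR\Bigr)^{1+q}.
\]
We insert this in \eqref{down} and cover $\Omega'$ with $CR^{-Q}$ balls of radius $R$. This proves \eqref{vol}.

\step3 \emph{The covering.} By \eqref{ahlfors}, $\int_{B(p,r)}|\nu_E-\xi(p)|^3d\mu\le Cr^{Q+2}$. So Lemma \ref{density} gives $\Theta(p,r)\ge\gamma$ for all $r$ below a fixed radius and $\mu$-a.e.\ $p\in\Omega'$. By continuity this holds for every $p\in\Omega'\cap\spt\mu$.

Suppose that \eqref{blow} fails at such a point $p$. Since half-spaces are dilation invariant, it fails along a sequence of powers of two $r_i\to0$. By \eqref{ahlfors} we may assume that $E_{p,r_i}$ converges to a set $E_\infty\ne H_{\xi(p)}$. This set has constant normal $\xi(p)$, so $f=\chi_{E_\infty}\circ\pi_p\in\mathcal C_0$. If $f$ were a function of the height, the density bound would force $E_\infty=H_{\xi(p)}$. Hence there are $y_-\in\spt f$ and $y_+\in\spt(1-f)$ with $t(y_-)<t(y_+)$. Multiplying the $r_i$ by a fixed power of two, we may assume that $10\le t(y_+)-t(y_-)\le20$.

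By Lemma \ref{back}(2), there are an integer $a$ and a ball of $\F$ on which $J(f_{x,1,a})\ge2c_0$. By Remark \ref{push}, there is then an integer $j$ such that, for all large $i$, the set $\Sigma(r_i,a)\cap B(p,jr_i)$ contains a ball of radius $r_i/j$.

Fix $a$ and $j$. By \eqref{vol}, the points with this property at the scale $h$ can be covered by $Ch^{(1-\beta)(1+q)-Q}$ balls of radius $Ch$. The points which have it for infinitely many dyadic $h$ therefore form an $\mathcal H^\alpha$-null set, for every $\alpha\ge0$ with $\alpha>Q-(1-\beta)(1+q)$. We take the union over $a$ and $j$, and let $\beta\to0$ and $q\to3$.
\end{proof}

\section{Intrinsic Lipschitz approximation of Caccioppoli sets}

In this section nothing is assumed about the normal, and no minimality is required.

\begin{theorem}\label{main2}
Let $\G$ be a Carnot group, $0<q<3$ and $0<L<1$. There is $C=C(\G,q,L)$ with the following property. Let $E$ have finite perimeter in $B_2$, let $e\in V_1$ be a unit vector and let $0<\rho\le1$. Then there is a Borel set $K\subset B_1\cap\spt\mu$ which is $(e,L)$-Lipschitz below the scale $\rho$ and satisfies
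\[
\mu(B_1\setminus K)\le C\int_{B_2}|\nu_E-e|^q\,d\mu+C\rho^q .
\]
\end{theorem}

The case $q=2$ implies the cases $q<2$, so we assume $q\ge2$. We write
\[
\E(U)=\int_U|\nu_E-e|^qd\mu,\qquad\E=\E(B_2).
\]

We use the adjacent dyadic systems of Hyt\"onen and Kairema \cite{HK}. These are finitely many nested sequences of Borel partitions of $\G$ into cubes, with a common ratio $\vartheta\in(0,1)$. A cube of generation $g$ has diameter comparable to $\vartheta^g$. Every ball of radius $r$ lies in a cube of one of the systems with diameter comparable to $r$.

For a cube $I$ put $\zeta_I=D\chi_E(I\cap B_2)$ and $\nu_I=\zeta_I/|\zeta_I|$, and define
\[
\omega(I,j)=\sum_{I'}|\zeta_{I'}|\,|\nu_{I'}-\nu_I|^q .
\]
The sum is over the subcubes $I'$ lying $j$ generations below $I$. Cubes with $\zeta=0$ are omitted, here and below.

\begin{lem}\label{mart}
For every $j\ge1$ we have $\sum_I\omega(I,j)\le Cj\,\E$.
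\end{lem}

\begin{proof}
Consider the norm $|\zeta|_q=(|\langle\zeta,e\rangle|^q+|\zeta^\perp|^q)^{1/q}$ on $V_1$, where $\zeta^\perp$ is the component orthogonal to $e$. The function $\psi(\zeta)=|\zeta|_q-\langle\zeta,e\rangle$ is nonnegative and sublinear, and $\psi(\nu)\le C|\nu-e|^q$ when $|\nu|=1$.

The space $(V_1,|\cdot|_q)$ embeds isometrically in $L^q$. Let $|n|_q=|n_0|_q=1$, and let $\lambda$ be the norming functional of $n_0$. By Clarkson's inequality,
\[
\frac{1+\lambda(n)}2\le\Bigl|\frac{n+n_0}2\Bigr|_q\le\Bigl(1-\Bigl|\frac{n-n_0}2\Bigr|_q^q\Bigr)^{1/q},
\]
so $1-\lambda(n)\ge c|n-n_0|^q$. Apply this to the directions of $\zeta_{I'}$ and $\zeta_I$, multiply by $|\zeta_{I'}|_q$ and sum. We get
\[
\omega(I,j)\le C\Bigl(\sum_{I'}\psi(\zeta_{I'})-\psi(\zeta_I)\Bigr).
\]
In each system, the sum of $\psi(\zeta_I)$ over one generation increases with the generation and is at most $C\E$. The claim follows by telescoping.
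\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $u=\chi_E$, and let $\F$ have step $s$. We shall choose a small constant $\eps_1\le\eps_0/2$, and after it small constants $\E_0$ and $\rho_0$, all depending only on $\G,q,L$. By \eqref{upper}, $\mu(B_1)\le C(1+\E)$. So $K=\emptyset$ works unless $\E\le\E_0$ and $\rho\le\rho_0$, which we now assume.

\step1 \emph{Points of small excess.} Fix a Borel subset of $\spt\mu$ of full measure on which Lemma \ref{density} holds. Let $\Good$ consist of its points $p\in B_1$ such that
\[
\E(B(p,r))\le\eps_1r^{Q-1}\qquad\text{for all }r\le1/2 .
\]
The conclusions of Lemma \ref{density} hold for $p\in\Good$ and $r\le1/8$.

If the displayed condition fails at $p$, let $r_p$ be the supremum of the radii for which it fails. Then $\E(B(p,r_p))\ge\eps_1r_p^{Q-1}$, and $r_p<1/20$ if $\E_0$ is small. By \eqref{upper} and the maximality of $r_p$, we have $\mu(B(p,5r_p))\le Cr_p^{Q-1}$. Vitali's covering lemma gives
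\begin{equation}\label{notgood}
\mu(B_1\setminus\Good)\le C\E/\eps_1 .
\end{equation}

\step2 \emph{Pairs which violate the cone condition.} For a power of two $h\le\rho$, let $\Good_h$ be the set of $p\in\Good$ for which there is $p'\in\Good$ with
\[
10h\le\langle(p^{-1}p')^1,e\rangle\le20h,\qquad d(p,p')\le20h/L .
\]
The set $\Good\setminus\bigcup_h\Good_h$ satisfies \eqref{cone}.

Let $a$ be given by Lemma \ref{back}(2) with $A=20/L$. We claim that there is $\theta>0$ such that, for all sufficiently small $\eps_1$ and $\rho_0$,
\begin{equation}\label{seed}
|N(h,ah)\cap B(p,11h)|\ge|B_{h/8}|
\end{equation}
for every $p\in\Good_h$ and every frame with $|e_1-e|\le\theta$.

Otherwise take counterexamples with $\theta,\eps_1,\rho_0\to0$. Along a subsequence, the frames and the points $\delta_{1/h}(p^{-1}p')$ converge. The sets $E_{p,h}$ converge to a set whose normal is constant and equal to the first vector of the limit frame. Its lift $f$ to $\F$ belongs to $\mathcal C_0$. By the density bounds at $p$ and $p'$, it satisfies the assumptions of Lemma \ref{back}(2). That lemma and Remark \ref{push} give \eqref{seed} far along the sequence, a contradiction.

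\step3 \emph{Choice of the directions.} Fix $q_1\in(q,3)$, and let $C_1$ be the constant of Theorem \ref{decay} for $q_1$. Let $C_\G$ bound the overlap of balls of radius $5r$ with $r$-separated centres. Choose $\Lambda\ge\max\{M,5\}$ with
\begin{equation}\label{Lambda}
C_\G C_1\Lambda^{-q_1}(4\Lambda)^q\le1/2 .
\end{equation}
Let $\eps$ be given by Theorem \ref{decay}, and put $A_0=10/\eps$.

Fix $h$ and define
\[
h_i=4^{-i}h,\qquad w_i=\Lambda^iah,\qquad T_i=\frac{w_{i+1}}{h_i}=a\Lambda(4\Lambda)^i,\qquad\theta_i=\frac{\min\{\theta/2,\eps/4\}}{T_i}.
\]
Let $\mathcal P_i$ be a maximal $w_{i+1}$-separated subset of $\Good$. For $p\in\mathcal P_i$ choose a cube $I_p\supset B(p,A_0w_{i+1})$ of comparable diameter, and write $\nu_p=\nu_{I_p}$. Points of different nets are regarded as distinct. We use the indices $0\le i\le n$, where $n$ is the largest integer with $w_{n+1}\le c$, and $c$ is so small that all these cubes have diameter less than $1/8$. For small $\rho_0$ we have $n\ge0$, and $\Lambda^{-n}\le Ch$.

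By Step 1, $\mu(I_p)$ is comparable to $w_{i+1}^{Q-1}$ and $\E(I_p)\le C\eps_1\mu(I_p)$. We now fix $\eps_1$ so small that $\zeta_{I_p}\ne0$, that $|\nu_p-e|\le\theta/2$, and that
\begin{equation}\label{bump}
\Bigl|\int\varphi_p\,dD\chi_E\Bigr|\ge cw_{i+1}^{Q-1},\qquad\varphi_p=\Bigl(1-\frac{d(p,\cdot)}{w_{i+1}}\Bigr)_+ .
\end{equation}

Call a frame \emph{admissible} for $p\in\mathcal P_i$ if $|e_1-\nu_p|\le\theta_i$. With a large integer $b$ to be chosen, put
\[
\alpha(p)=\inf|N(h_i,w_i)\cap B(p,2w_{i+1})|,\qquad\omega(p)=\omega(I_p,b(i+1)),
\]
where the infimum is over the admissible frames. Let $\alpha_i$ and $\omega_i$ be the sums of these numbers over $p\in\mathcal P_i$.

Take a maximal $22h$-separated subset of $\Good_h$. The balls of radius $11h$ around its points are disjoint, and each lies in some $B(p,2w_1)$ with $p\in\mathcal P_0$. By \eqref{seed} there are at most $C\alpha_0h^{-Q}$ of them. So $\Good_h$ is contained in an open set $U_h$ with
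\begin{equation}\label{Uh}
\mu(U_h)\le C\alpha_0/h .
\end{equation}

\step4 \emph{The sets $\Bad$.} We show that, if $b$ is large, then for every $p\in\mathcal P_i$ and every admissible frame
\begin{equation}\label{badest}
|\Bad(h_i,w_{i+1}/M)\cap B(p,3w_{i+1})|\le Ch_iT_i^q\,\omega(p).
\end{equation}
Translate and dilate so that $p=0$ and $w_{i+1}=1$, and write $T=T_i=1/h_i$. The subcubes $I'$ in the definition of $\omega(p)$ have diameter at most $\sigma'=C\vartheta^{b(i+1)}$. Choose points $z_{I'}\in I'$. For small $\sigma$ we have on $B_{A_0/2}$
\[
\nabla u_\sigma(x)=\sum_{I'}k_\sigma(xz_{I'}^{-1})\,\zeta_{I'}+O(\sigma^{-Q-s}\sigma').
\]
Also $\int_{B_{A_0/2}}|u-u_\sigma|\le C\sigma^{1/s}$, by \eqref{moll}.

The function
\[
\phi(\zeta)=\sum_{j\ge2}\Bigl(\frac{|\langle\zeta,e_j\rangle|}M-\frac\eps T\langle\zeta,e_1\rangle\Bigr)_+
\]
is sublinear and Lipschitz. Put $G(x)=\sum_{I'}k_\sigma(xz_{I'}^{-1})\phi(\zeta_{I'})$. For $x\in B_3$, the map $\Gamma_x(y)=x\,\pi(\delta_{1/T,1/M}y)$ pushes $dy|_{B_{1/\eps}}$ forward to a measure on $B_{A_0/2}$ with density at most $CT^{Q'}$, where $Q'$ is the homogeneous dimension of $\F$. Therefore
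\[
\int_{B_{1/\eps}}\bigl(|u-u_\sigma|+\phi(\nabla u_\sigma)\bigr)\circ\Gamma_x\le\int_{B_{1/\eps}}G\circ\Gamma_x+CT^{Q'}(\sigma^{1/s}+\sigma^{-Q-s}\sigma').
\]
Take $\sigma=cT^{-sQ'}$ with $c$ small, and then $b$ large, independently of $i$. The last term is then less than $\eps^2/2$. So a point $x\in B_3$ can belong to $\Bad(1/T,1/M)$ only if $\int_{B_{1/\eps}}G\circ\Gamma_x\ge\eps^2/2$. By Chebyshev's inequality and right invariance, these points have measure at most
\[
C\int G=C\sum_{I'}\phi(\zeta_{I'}).
\]

By admissibility, $\phi(\nu)=0$ for every unit vector $\nu$ with $|\nu-\nu_p|\le\eps/(4T)$. For the other unit vectors,
\[
\phi(\nu)\le C|\nu-\nu_p|\le CT^{q-1}|\nu-\nu_p|^q .
\]
Thus the measure is at most $CT^{q-1}\omega(p)$. Scaling back gives \eqref{badest}.

\step5 \emph{The recursion.} By \eqref{B}, \eqref{transl} and \eqref{badest}, every $p\in\mathcal P_i$ satisfies
\begin{equation}\label{trivial}
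\alpha(p)\le Ch\bigl(w_{i+1}^{Q-1}+T_i^q\omega(p)\bigr).
\end{equation}
In particular $\alpha_n\le Ch(1+T_n^q\omega_n)$, since $\mathcal P_n$ has bounded cardinality.

For $i<n$, assign to each $p\in\mathcal P_i$ a parent $p^+\in\mathcal P_{i+1}$ with $d(p,p^+)\le w_{i+2}$. Each parent has boundedly many children, and $B(p,5w_{i+1})\subset B(p^+,2w_{i+2})$. We distinguish two kinds of children.

If $|\nu_p-\nu_{p^+}|\le\theta_i/2$, then every frame admissible for $p^+$ is admissible for $p$. Use one such frame in \eqref{A} and \eqref{badest} for all these children of $p^+$, sum over them, and take the infimum over the frame. This gives
\[
\sum_p\alpha(p)\le C_\G C_1\Lambda^{-q_1}\alpha(p^+)+ChT_i^q\sum_p\omega(p).
\]

Suppose instead that $|\nu_p-\nu_{p^+}|>\theta_i/2$. Let $\nu$ be the direction of the vector in \eqref{bump}. Replace $\varphi_p$ by a constant on each of the subcubes which define $\omega(p)$. By \eqref{bump} and H\"older's inequality,
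\[
|\nu-\nu_p|\le C\bigl(\omega(p)/w_{i+1}^{Q-1}\bigr)^{1/q}+C\vartheta^{b(i+1)} .
\]
Since $\varphi_p$ is also supported in $I_{p^+}$, the same bound holds for $|\nu-\nu_{p^+}|$, with $\omega(p^+)$ in place of $\omega(p)$. For large $b$ the last term is at most $\theta_i/8$. It follows that $w_{i+1}^{Q-1}\le CT_i^q(\omega(p)+\omega(p^+))$, and we insert this in \eqref{trivial}.

The two cases together give
\[
\alpha_i\le C_\G C_1\Lambda^{-q_1}\alpha_{i+1}+Ch\,(4\Lambda)^{qi}(\omega_i+\omega_{i+1}).
\]
By \eqref{Lambda} and \eqref{Uh},
\begin{equation}\label{final}
\mu(U_h)\le C\sum_{i\le n}2^{-i}\omega_i+Ch^q .
\end{equation}

\step6 \emph{Summation over the scales.} Fix $i$. As $h$ varies, each cube occurs as $I_p$, with $p\in\mathcal P_i$, only a bounded number of times. By Lemma \ref{mart}, the sum of $\omega_i$ over $h$ is at most $C(i+1)\E$. Thus \eqref{final} gives
\[
\sum_{h\le\rho}\mu(U_h)\le C\E+C\rho^q .
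\]
By \eqref{notgood} and Step 2, the set $K=\Good\setminus\bigcup_hU_h$ has the required properties.
\end{proof}

\section{Optimality in the Engel group}

We realize the Engel group on $\R^4$, with orthonormal generators
\[
X=\partial_1+x_2\partial_3+\tfrac12x_2^2\,\partial_4,\qquad Y=\partial_2 .
\]
The coordinates have degrees $1,1,2,3$, so $Q=7$. The Euclidean translations in $x_1$, $x_3$ and $x_4$ are left translations, and $\langle p^1,X\rangle$ is the coordinate $x_1$ of $p$.

\begin{prop}\label{sharp1}
If the Engel group is a graded quotient of $\G$, then $\G$ contains a set with constant normal for which \eqref{blow} fails on a subset of $\spt\mu$ of dimension $Q-4$.
\end{prop}

\begin{proof}
The cone $\{x_4>0\}$ has constant normal $X$, because $Xx_4\ge0$ and $Yx_4=0$ (compare \cite{FSS2,AKL}). It is invariant under dilations and under left translations by the subgroup $\{x_2=x_4=0\}$. So it is its own blow-up at each point of this subgroup. The same holds for its preimage in $\G$. The preimage of the subgroup is a homogeneous subgroup of dimension $Q-1-3$.
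\end{proof}

\begin{prop}\label{sharp2}
Let $0<L<1$ and $C_*>0$. There is $c_*>0$ such that, for every $\rho\in(0,1)$, the Engel group contains a set $E$ of locally finite perimeter with
\[
\mu(B_1\setminus K)\ge C_*\int_{B_2}|\nu_E-X|^3d\mu+c_*
\]
for every Borel set $K$ which is $(X,L)$-Lipschitz below the scale $\rho$. In particular, Theorem \ref{main2} fails for every $q\ge3$.
\end{prop}

\begin{proof}
We glue a piece of $\{x_4>0\}$ into the half-space $\{x_1>0\}$ by a logarithmic cutoff.

\step1 Let $\lambda$ be large and $\varrho=(x_2^2+|x_4|)^{1/2}$. Fix a smooth function $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
g=-\operatorname{sgn}(x_4)\,\eta(x_3/\lambda^2)\min\Bigl\{1,\Bigl(1-\frac{\log\varrho}{\log\lambda}\Bigr)_+\Bigr\},\qquad E_\lambda=\{x_1>g\}.
\]
This set agrees with $\{x_1>0\}$ outside a ball $B_{R_\lambda}$. It agrees with $\{x_4>0\}$ on the region $\{|x_1|<1,\ \varrho<1,\ |x_3|<\lambda^2\}$, which we may assume to lie in $B_{R_\lambda}$.

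On the part of $\partial E_\lambda$ in $\{x_4=0\}$ the normal is $X$. On $\{x_4\ne0\}$ we have
\[
|Xg|\le\frac C\lambda+\frac C{\log\lambda},\qquad|Yg|\le\frac{\chi_{\{1\le\varrho\le\lambda\}}}{\varrho\log\lambda}.
\]
So, on the graph of $g$, we have $|\nu-X|\le C|Yg|$, and the perimeter is comparable to $dx_2\,dx_3\,dx_4$. The planar set $\{\varrho\le r\}$ has area proportional to $r^3$. Hence
\begin{equation}\label{cheap}
\int|\nu_{E_\lambda}-X|^3d\mu\le\frac{C\lambda^2}{(\log\lambda)^3}\int_1^\lambda\frac{dr}r=\frac{C\lambda^2}{(\log\lambda)^2}.
\end{equation}

For integers $|k|\le\lambda^2-1$ and $\sigma<1/2$, consider the disjoint pieces of $\partial E_\lambda$
\[
A_k^\pm=\{x_4=0,\ \tfrac14<\pm x_1<\tfrac12,\ |x_2|<\sigma,\ |x_3-k|<\sigma\}.
\]
They all have the same positive perimeter. If $p\in A_k^-$ and $p'\in A_k^+$, then
\[
d(p,p')\le x_1(p')-x_1(p)+o(1)\qquad\text{as }\sigma\to0,
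\]
uniformly in $k$. For a small $\sigma=\sigma(L)$, every such pair violates \eqref{cone} with $\rho=2$. A set which is $(X,L)$-Lipschitz below the scale $2$ must therefore miss $A_k^-$ or $A_k^+$, for each $k$. So it omits a part of $\partial E_\lambda\cap B_{R_\lambda}$ of perimeter at least $c_L\lambda^2$. We fix $\lambda$ so large that $C_*$ times the right-hand side of \eqref{cheap} is at most $c_L\lambda^2/2$.

\step2 Let $r<\rho/2$ be small. Choose $n\ge c(rR_\lambda)^{-6}$ points $p_j\in\{x_1=0\}\cap B_{1/2}$ at mutual distance at least $4rR_\lambda$. Let $E$ agree with $p_j\delta_rE_\lambda$ in $B(p_j,2rR_\lambda)$, and with $\{x_1>0\}$ elsewhere. By Step 1 and scaling, every $K$ as in the statement satisfies
\[
\mu(B_1\setminus K)-C_*\int_{B_2}|\nu_E-X|^3d\mu\ge\tfrac12nr^6c_L\lambda^2\ge\tfrac12c\,c_L\lambda^2R_\lambda^{-6}.
\]
The right-hand side does not depend on $\rho$, and we take it as $c_*$.
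\end{proof}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002), 111--128.

\bibitem{AKL} L. Ambrosio, B. Kleiner, E. Le Donne, \emph{Rectifiability of sets of finite perimeter in Carnot groups: existence of a tangent hyperplane}, J. Geom. Anal. 19 (2009), 509--540.

\bibitem{BSV} V. Barone Adesi, F. Serra Cassano, D. Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations 30 (2007), 17--49.

\bibitem{BL} C. Bellettini, E. Le Donne, \emph{Sets with constant normal in Carnot groups: properties and examples}, arXiv:1910.12117.

\bibitem{CP} L. Caffarelli, I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{D} D. Di Donato, \emph{Intrinsic Lipschitz graphs in Carnot groups of step 2}, arXiv:1903.02968.

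\bibitem{DLMV} S. Don, E. Le Donne, T. Moisala, D. Vittone, \emph{A rectifiability result for finite-perimeter sets in Carnot groups}, arXiv:1912.00493.

\bibitem{FSS1} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{FSS2} B. Franchi, R. Serapioni, F. Serra Cassano, \emph{On the structure of finite perimeter sets in step 2 Carnot groups}, J. Geom. Anal. 13 (2003), 421--466.

\bibitem{GN} N. Garofalo, D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

\bibitem{HK} T. Hyt\"onen, A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

\bibitem{M} R. Monti, \emph{Lipschitz approximation of $\mathbb H$-perimeter minimizing boundaries}, Calc. Var. Partial Differential Equations 50 (2014), 171--198.

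\bibitem{MS} R. Monti, G. Stefani, \emph{Improved Lipschitz approximation of $H$-perimeter minimizing boundaries}, arXiv:1612.00263.

\bibitem{MV} R. Monti, D. Vittone, \emph{Sets with finite $\mathbb H$-perimeter and controlled normal}, Math. Z. 270 (2012), 351--367.

\bibitem{NY} A. Naor, R. Young, \emph{Foliated corona decompositions}, Acta Math. 229 (2022), 55--200.

\bibitem{PSV} A. Pinamonti, G. Stefani, S. Verzellesi, \emph{Lipschitz approximation of almost $\mathbb G$-perimeter minimizing boundaries in plentiful groups}, arXiv:2312.15473.

\bibitem{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976), 247--320.

\bibitem{V} S. Verzellesi, \emph{Blow-ups and rectifiability of sets of finite perimeter in Carnot groups}, arXiv:2612.39469.

\end{thebibliography}

\end{document}
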